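\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\CDD}{\mathit{cd}}
\newcommand{\CF}{\mathit{cr}}
\newcommand{\EP}{\mathit{ep}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\Bc}{B_{\mathrm{c}}}
\newcommand{\Te}{T_{\mathrm{e}}}
\newcommand{\Tr}{T_{\mathrm{r}}}
\newcommand{\oD}{\overline{\Delta}_{\nc}}
\newcommand{\od}{\overline{\delta}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of the Explorative and Repetitive Bounds\\
for Linear Max-Plus Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charron-Bost, F\"ugger, and Nowak (2011) bounded the transient of an
irreducible linear max-plus system in three ways: by an explorative bound, by a
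repetitive bound, and by an improved Hartmann-Arguelles bound.
We obtain all three from one short, self-contained argument.
Its main step cuts a path into blocks of equal length and applies the pigeonhole
principle to one closed subpath per block.
This replaces both the path reduction of these authors and the theorem of
Hartmann and Arguelles that they invoke, and it removes the circumference of the
whole graph from the bounds.
The original statements need two small corrections, as we show by an example
with three nodes.
\end{abstract}

\section{Introduction}

Timetables, production lines, network synchronizers, and link reversal
algorithms can all be modeled by a recursion
$x_i(n+1)=\max_j\big(A_{i,j}+x_j(n)\big)$.
When the matrix~$A$ is irreducible, the vectors~$x(n)$ end up repeating
periodically, up to a linear drift~\cite{CDQV83}.
The time that this takes is the {\em transient\/} of the system.

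Early bounds on the transient are due to Even and Rajsbaum~\cite{ER97} and to
Hartmann and Arguelles~\cite{HA99}; both are at least quadratic in the
dimension~$N$.
The main result of Charron-Bost, F\"ugger, and Nowak~\cite{CFN11} is a pair of
bounds, called {\em explorative\/} and {\em repetitive}, that depend on finer
parameters of the graph of~$A$ and can be linear in~$N$.
The same paper has a third bound, in which the term~$2N^2$ of~\cite{HA99}
becomes~$N^2$.
The subject was developed further in~\cite{CFN12,MNS14,KMNS21};
see~\cite{NC14} for a survey.

The proofs in~\cite{HA99,CFN11,CFN12} have a common plan, which we keep.
One shows that a long path of maximum weight can be assumed to visit a closed
path of maximum mean weight, shortens it without changing its length modulo some
integer~$d$, and pads it to the desired length.
Most of the work goes into the shortening.
In~\cite{HA99} the path is taken apart and has to be reconnected.
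In~\cite{CFN11,CFN12} one defines a reduction operator, decomposes a fully
reduced path along a maximal family of closed subpaths, and bounds each piece of
the decomposition.

Our observation is that the places at which to cut can be fixed in advance.
Let~$\CDD$ be the greatest length of a simple path.
We cut after every $\CDD+1$ edges, with one cut at the node that must be kept.
Each block then contains a closed subpath, and any selection of these subpaths
can be deleted without losing that node.
The resulting lemma takes a few lines and is stronger than its counterpart
in~\cite{CFN11}, by enough to make the $N^2$ bound a special case of the
repetitive one.
We also compare $x(m)$ with $x(n)$ directly, so that eventual periodicity is an
output of the proof and not one of its inputs.
No external result is used.

Section~\ref{sec:prelim} fixes the notation.
Sections~\ref{sec:reach} and~\ref{sec:blocks} contain one lemma each, and
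Section~\ref{sec:bounds} deduces the bounds.
Section~\ref{sec:ep}, which is independent of that proof, estimates the
exploration penalty occurring in the explorative bound.
Section~\ref{sec:discussion} compares the argument with earlier ones and explains
the two corrections to~\cite{CFN11}.
The separate result of~\cite{CFN11} relating matrix transients to system
transients is not treated here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Paths and graph parameters}

We use the vocabulary of~\cite{CFN11}.
Graphs are finite and directed and may have self-loops.
A {\em path\/}~$\pi$ may repeat nodes and edges, and may be empty; its
length~$\ell(\pi)$ is its number of edges.
It is {\em simple\/} if it repeats no node, and {\em closed\/} if it ends where
it starts.
A closed path is {\em elementary\/} if it has no other repetition.
A path that is not simple has a nonempty closed subpath, and deleting this
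subpath leaves a path with the same start and end nodes.

Let~$H$ be a strongly connected graph with at least one edge.
Its {\em girth\/}~$g(H)$ and its {\em cyclicity\/}~$c(H)$ are the minimum and
the greatest common divisor of the lengths of its nonempty closed paths.
Its {\em exploration penalty\/}~$\EP(H)$ is the least integer $e\ge0$ such that,
for each multiple $t\ge e$ of~$c(H)$, there is a closed path of length~$t$ at
each node of~$H$.
(Lemma~\ref{lem:ep} shows that it is finite.)

\subsection{Linear max-plus systems}

Let~$A$ be an $N\times N$ matrix over $\IR\cup\{-\infty\}$.
Its graph~$G$ has nodes $1,\dots,N$ and an edge $(i,j)$ of weight~$A_{i,j}$ for
each finite entry.
Throughout, $A$ is {\em irreducible}, i.e., $G$ is strongly connected and has an
edge.
We write~$\CDD$ and~$\CF$ for the greatest lengths of a simple path and of an
elementary closed path in~$G$, respectively.

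Given $v\in\IR^N$, put $x(0)=v$ and $x_i(n+1)=\max_j\big(A_{i,j}+x_j(n)\big)$,
and let $\lVert v\rVert=\max_j v_j-\min_j v_j$.
For a path~$\pi$ ending at~$j$, let~$w_*(\pi)$ be the sum of its edge weights
and let $w(\pi)=w_*(\pi)+v_j$.
By induction on~$n$,
\[
x_i(n)=\max\{\,w(\pi)\mid \pi\text{ starts at }i\text{ and }\ell(\pi)=n\,\}
\enspace.
\]

The {\em transient\/}~$n_{A,v}$ is the least integer $n_0\ge0$ such that, for
some period $p\ge1$ and some real~$\alpha$, we have $x(n+p)=x(n)+\alpha$ for all
$n\ge n_0$.
It does not matter which period is used: if also $x(n+q)=x(n)+\beta$ for all
large~$n$, then for $n\ge n_0$ and large~$t$ we get
$x(n+q)-x(n)=x(n+tp+q)-x(n+tp)=\beta$.

\subsection{The critical subgraph}

The {\em rate\/}~$\varrho$ is the greatest mean weight
$w_*(\gamma)/\ell(\gamma)$ of a nonempty closed path~$\gamma$.
It exists because every such path splits into elementary ones, of which there
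are finitely many.
The closed paths attaining~$\varrho$ are called {\em critical}, and so are their
nodes and edges.
These form the {\em critical subgraph\/}~$G_\cc$, whose strongly connected
components are the {\em critical components}.
Each critical node~$k$ lies on a nonempty elementary closed path of~$G_\cc$:
take a shortest nonempty closed path of~$G_\cc$ at~$k$.

We need the following parameters.
\begin{itemize}
\item $\CF_\cc$ is the greatest length of an elementary closed path in~$G_\cc$,
and~$d_\cc$ and~$\EP_\cc$ are the maxima of~$c(H)$ and of~$\EP(H)$ over the
critical components~$H$.
\item In the subgraph induced by the non-critical nodes, $N_\nc$ is the number
of nodes, $\CDD_\nc$ the greatest length of a simple path, $\Delta_\nc$ the
greatest edge weight, and~$\varrho_\nc$ the greatest mean weight of a nonempty
closed path.
If there is no such closed path, then $\varrho_\nc=-\infty$ and the other three
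are not used.
\item $\delta$ is the least edge weight in~$G$, and
\[
\varepsilon=\varrho-\varrho_\nc>0\enspace,\qquad
\oD=\Delta_\nc-\varrho\enspace,\qquad
\od=\delta-\varrho\enspace.
\]
\end{itemize}

\subsection{Normalizing the rate}

Subtracting~$\varrho$ from all entries of~$A$ subtracts~$n\varrho$ from~$x(n)$.
It affects neither the transient, nor~$G_\cc$, nor $\varepsilon$, $\oD$, $\od$.
{\em In all proofs we therefore assume $\varrho=0$.}
Closed paths then have nonpositive weight~$w_*$, so deleting closed subpaths
from a path never decreases its weight.
The next fact is standard.

\begin{lem}\label{lem:zero}
If $\varrho=0$, then $w_*(\gamma)=0$ for every closed path~$\gamma$ in~$G_\cc$.
\end{lem}
\begin{proof}
Each edge $(i,j)$ of~$\gamma$ lies on a closed path of weight~$0$, whose
remainder leads from~$j$ to~$i$ and has weight~$-A_{i,j}$.
Taken in reverse order, these remainders form a closed path of
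weight~$-w_*(\gamma)$.
So both~$w_*(\gamma)$ and~$-w_*(\gamma)$ are nonpositive.
\end{proof}

\section{Reaching the Critical Subgraph}\label{sec:reach}

A path that avoids~$G_\cc$ loses weight steadily, whereas a detour to~$G_\cc$
has a bounded cost.
The {\em critical bound\/} says when the detour pays.
We set $\Bc=0$ if $\varrho_\nc=-\infty$, and otherwise
$\Bc=\big(\lVert v\rVert+\min\{K_1,K_2\}\big)/\varepsilon$, where
\begin{align*}
K_1&=(\varepsilon+\oD)\,\CDD_\nc-\od\,\CDD\enspace,\\
K_2&=\max\{\oD,0\}\,\CDD_\nc-\od\,(N_\nc+\CF_\cc-1)\enspace.
\end{align*}
This is the critical bound of~\cite[Section~3.2]{CFN11}, except that~$K_2$ is
written there with~$\oD$ in place of $\max\{\oD,0\}$.
Section~\ref{subsec:corrections} shows that the change is necessary.
The detour used below is also the one of~\cite{CFN11}.

\begin{lem}\label{lem:reach}
For every node~$i$ and every integer $n\ge\max\{\Bc,2\,\CDD\}$, some path of
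length~$n$ starting at~$i$ has weight~$x_i(n)$ and visits a critical node.
\end{lem}
\begin{proof}
Let~$\pi$ be a path attaining~$x_i(n)$, and suppose that it has no critical node.
Then $N\ge2$, so $\CDD\ge1$ and $n>\CDD$.
Hence~$\pi$ is not simple, $\varrho_\nc$ is finite, and
$\od\le-\varepsilon\le\oD$.
Delete closed subpaths from~$\pi$ until a simple path~$\sigma$ remains.
Then $w_*(\pi)\le w_*(\sigma)-\varepsilon\big(n-\ell(\sigma)\big)$.

Let~$\tau$ be shortest among all paths from a node of~$\sigma$ to a critical
node; its inner nodes are distinct, non-critical, and not on~$\sigma$.
Write $\sigma=\sigma_1\cdot\sigma_2$, where~$\sigma_1$ ends at the start
of~$\tau$.
Let~$\pi'$ be the path of length~$n$ that follows $\sigma_1\cdot\tau$ and then
winds around an elementary critical closed path.
It does reach~$G_\cc$, since $\ell(\sigma_1\cdot\tau)\le\CDD<n$.
Its complete turns have weight~$0$, and deleting them leaves a simple path
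$\sigma_1\cdot\tau\cdot\eta$ with $\ell(\eta)\le\CF_\cc-1$.

Put $a=\ell(\sigma_1)$, $b=\ell(\sigma_2)$, and $r=\ell(\tau\cdot\eta)$.
The weight of~$\sigma_1$ cancels in the difference, which gives
\[
w(\pi)-w(\pi')\le\lVert v\rVert+K-\varepsilon n
\qquad\text{with}\qquad
K=\varepsilon(a+b)+\oD\,b-\od\,r\enspace.
\]
We have $b\le\CDD_\nc$ and $a+r\le\CDD$.
Since~$\sigma$ and~$\tau$ together have $a+b+\ell(\tau)$ non-critical nodes, we
also have $a+b+r\le N_\nc+\CF_\cc-1$.
From $0<\varepsilon\le-\od$ and $\varepsilon+\oD\ge0$ we obtain
\[
K\le(\varepsilon+\oD)\,b-\od\,(a+r)\le K_1
\qquad\text{and}\qquad
K\le\oD\,b-\od\,(a+b+r)\le K_2\enspace.
\]
Thus $w(\pi)-w(\pi')\le\varepsilon(\Bc-n)\le0$, and~$\pi'$ attains~$x_i(n)$ as
well.
\end{proof}

\section{Shortening Paths Block by Block}\label{sec:blocks}

The following lemma is the only path reduction that we need.
It does not involve the weights.

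\begin{lem}\label{lem:blocks}
Let~$k$ be a node of a path~$\pi$ in~$G$, and let $d\ge1$ be an integer.
By deleting closed subpaths, one can turn~$\pi$ into a path~$\hat\pi$ that still
visits~$k$ and satisfies
\[
\ell(\hat\pi)\equiv\ell(\pi)\pmod d
\qquad\text{and}\qquad
\ell(\hat\pi)\le(d+1)\,\CDD+d-1\enspace.
\]
\end{lem}
\begin{proof}
If~$\pi$ is longer than this bound, then it has at least $(d+1)(\CDD+1)$
positions $0,1,\dots,\ell(\pi)$.
Fix a position at which~$\pi$ visits~$k$, and cut~$\pi$ at all positions
congruent to it modulo $\CDD+1$ (Figure~\ref{fig:blocks}).
There are at least $d+1$ cuts, hence at least~$d$ blocks between consecutive
cuts.
A block has length $\CDD+1$, so the $j$th block has a nonempty closed
subpath~$\gamma_j$.

Two of the $d+1$ sums $\ell(\gamma_1)+\dots+\ell(\gamma_j)$, $0\le j\le d$,
agree modulo~$d$, say for $j=s$ and $j=t>s$.
Delete $\gamma_{s+1},\dots,\gamma_t$.
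The length drops by a positive multiple of~$d$, and~$k$ is still visited because
every block keeps its start and end nodes.
Repeat until the bound holds.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick,->] (-1.2,0) -- (10.6,0);
\foreach \x in {0,3,6,9}
  { \fill (\x,0) circle (2pt); \draw[dashed] (\x,-0.7) -- (\x,1.1); }
\foreach \x/\j in {1.1/1,4.9/2,7.4/3}
  { \draw[thick] (\x,0) .. controls +(0.9,1) and +(-0.9,1) ..
      node[above] {$\gamma_{\j}$} (\x,0); }
\foreach \x in {1.5,4.5,7.5} { \node at (\x,-0.45) {$\CDD+1$ edges}; }
\node[above right] at (3,0) {$k$};
\end{tikzpicture}
\caption{The blocks in the proof of Lemma~\ref{lem:blocks}}
\label{fig:blocks}
\end{figure}

\section{Explorative and Repetitive Bounds}\label{sec:bounds}

A shortened path can be padded either by exploring a critical component or by
repeating one critical closed path.
The corresponding thresholds are
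\[
\Te=(d_\cc+1)\,\CDD+d_\cc-1+\EP_\cc
\qquad\text{and}\qquad
\Tr=(\CF_\cc+1)\,\CDD\enspace.
\]

\begin{thm}\label{thm:main}
If~$A$ is irreducible and $v\in\IR^N$, then the transient exists and
\[
n_{A,v}\le\max\big\{\lceil\Bc\rceil\,,\ \min\{\Te,\Tr\}\big\}\enspace.
\]
\end{thm}
\begin{proof}
Call the right-hand side~$B$, and note that $B\ge2\,\CDD$.
Let~$i$ be a node and let $m,n\ge B$ be congruent modulo~$N!$.
We show that $x_i(m)\le x_i(n)$.
By symmetry equality then holds, which proves the theorem.

Lemma~\ref{lem:reach} provides a path~$\pi$ of length~$m$ that starts at~$i$,
has weight~$x_i(m)$, and visits a node~$k$ of some critical component~$H$.
If $n\ge\Te$, let $d=c(H)\le d_\cc$.
Otherwise $n\ge\Tr$, and we let $d\le\CF_\cc$ be the length of a nonempty
elementary closed path of~$H$ at~$k$.
In both cases $d\le N$, so~$d$ divides $n-m$.

Shorten~$\pi$ to~$\hat\pi$ by Lemma~\ref{lem:blocks}.
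Then $t=n-\ell(\hat\pi)$ is a multiple of~$d$, and
\[
t\ge n-(d+1)\,\CDD-(d-1)\enspace.
\]
In the first case this gives $t\ge\EP(H)$.
In the second it gives $t>-d$, and hence $t\ge0$.
Either way, $H$ has a closed path of length~$t$ at~$k$, and its weight is~$0$ by
Lemma~\ref{lem:zero}.
Inserting it into~$\hat\pi$ yields a path of length~$n$ starting at~$i$, whence
$x_i(n)\ge w(\hat\pi)\ge w(\pi)=x_i(m)$.
\end{proof}

The explorative, repetitive, and improved Hartmann-Arguelles bounds
of~\cite[Sections~5.3, 6.1, and~6.2]{CFN11} follow at once.

\begin{cor}\label{cor:three}
If~$A$ is irreducible and $v\in\IR^N$, then
$n_{A,v}\le\max\{\lceil\Bc\rceil,T\}$, where~$T$ is any of the three numbers
\[
(d_\cc-1)\,\CF+(d_\cc+1)\,\CDD+\EP_\cc\enspace,\qquad
(\CF_\cc-1)\,\CF+(\CF_\cc+1)\,\CDD\enspace,\qquad
N^2\enspace.
\]
\end{cor}
\begin{proof}
The first number is at least~$\Te$, because $\CF\ge1$.
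The second is at least~$\Tr$, and so is the third, because $\Tr\le(N+1)(N-1)$.
\end{proof}

\section{Closed Paths of Prescribed Length}\label{sec:ep}

To make the explorative bound explicit, \cite[Section~4]{CFN11} estimates the
exploration penalty by means of Brauer's theorem on the Frobenius problem.
That theorem is not needed either.
The next lemma is a weak form of a result of Kim~\cite{Kim79}, and its proof is
the classical argument for the primitive case~\cite{DM64,Den77}.

\begin{lem}\label{lem:ep}
A strongly connected graph~$H$ with~$M$ nodes, girth~$g$, and cyclicity~$c$
satisfies $\EP(H)\le M+gM/c-2g$.
\end{lem}
\begin{proof}
The bound is nonnegative, as $c\le g\le M$.
Let~$i$ be a node and let $n\ge M+gM/c-2g$ be a multiple of~$c$.
Choose a closed path~$\gamma$ of length~$g$ and a shortest path~$\pi_1$ from~$i$
to~$\gamma$, so that $\ell(\pi_1)\le M-g$.

There is a path~$\pi_2$ back to~$i$ with
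$\ell(\pi_1\cdot\pi_2)\equiv n\pmod g$.
Indeed, start with a return path through all nodes.
Then $n-\ell(\pi_1\cdot\pi_2)$ is a multiple of~$c$, hence an integer
combination of lengths of closed paths.
Modulo~$g$ the coefficients can be made nonnegative, and we insert these closed
paths into~$\pi_2$.

Now take such a~$\pi_2$ of minimum length.
Two visits of~$\pi_2$ to the same node are separated by a multiple of~$c$ edges,
but by minimality never by a multiple of~$g$.
So each node is visited at most~$g/c$ times, and
$\ell(\pi_1\cdot\pi_2)<M-g+gM/c\le n+g$.
Therefore $n-\ell(\pi_1\cdot\pi_2)$ is a nonnegative multiple of~$g$, and
inserting copies of~$\gamma$ gives a closed path of length~$n$ at~$i$.
\end{proof}

The estimate in~\cite{CFN11} is $2gM/c-g/c-2g+c$, which exceeds this one by
$(g/c-1)(M-1)+c-1\ge0$.
For $c=1$, that paper uses Denardo's bound $M+(M-2)g$, which coincides with
Lemma~\ref{lem:ep}.

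\section{Discussion}\label{sec:discussion}

\subsection{Comparison with earlier proofs}

\subsubsection{Hartmann and Arguelles}

The idea of deleting closed paths whose lengths add up to a multiple of~$d$, and
of finding them by the pigeonhole principle, comes from~\cite{HA99}.
There the deletion may disconnect the path, and connectivity has to be restored
afterwards.
The outcome, \cite[Theorem~4]{HA99}, is quoted in~\cite{CFN11} to obtain the
term~$N^2$, since the repetitive term of~\cite{CFN11} can be close to~$2N^2$.
As $\Tr<N^2$ always holds, this second reduction is no longer required.

\subsubsection{Charron-Bost, F\"ugger, and Nowak}

The parameters, the detour in Lemma~\ref{lem:reach}, the two ways of padding,
and the use of a conveniently large period are all taken from~\cite{CFN11}.
Our proof differs in two places.

First, the reduction of~\cite{CFN11,CFN12} ranges over all disjoint families of
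elementary closed subpaths whose removal spares~$k$.
To bound the length of its result, one selects a maximal such family, shows that
it has at most $d-1$ members, and shows that the rest consists of at most $d+1$
simple paths, with a separate argument for the piece containing~$k$.
This gives $(d-1)\,\CF+(d+1)\,\CDD$.
Lemma~\ref{lem:blocks} needs no extremal family and no case distinction, and it
replaces~$\CF$ by~$1$.
Its bound is attained for every~$d$.
To see this, let~$G$ be a directed cycle on $L\ge2$ nodes with~$L$ coprime
to~$d$, and let~$\pi$ start at the successor of~$k$ and have length
$(d+1)L-2=(d+1)\,\CDD+d-1$.
The only shorter path with the same ends and the same length modulo~$d$ has
length $L-2$ and misses~$k$.

Second, \cite{CFN11} works with {\em realizers}, which are paths of maximum
weight over an infinite set of lengths, and derives their existence from the
periodicity theorem of~\cite{CDQV83}.
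The symmetric inequality $x_i(m)\le x_i(n)$ makes both unnecessary.

The later version~\cite{CFN12} states the repetitive bound with the term
$2\hat g(N-1)+\hat g-1$, where~$\hat g$ is the greatest girth of a critical
component.
Our argument covers this too.
In the second case of the proof of Theorem~\ref{thm:main}, let $d=g(H)$ and
let~$\gamma$ be a closed path of~$H$ of length~$d$.
Insert into~$\pi$, at~$k$, exactly~$d$ copies of a closed path of~$H$ that
meets~$\gamma$.
Neither the weight nor the length modulo~$d$ changes, and we may now take~$k$
on~$\gamma$.
So Theorem~\ref{thm:main} holds with $(\hat g+1)\,\CDD$ in place of~$\Tr$.

\subsubsection{Nachtigall and weak CSR expansions}

Nachtigall's decomposition~\cite{Nac97} offers a quick route to a transience
bound~\cite[Section~4]{NC14}, but that bound is never below~$2N^2$ and does not
imply Corollary~\ref{cor:three}.

The closest later work is that of Merlet, Nowak, and Sergeev~\cite{MNS14},
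continued in~\cite{KMNS21}.
They write the powers of~$A$ as the maximum of a periodic ``CSR'' term and a
remainder, bound the time from which this expansion is valid through a
{\em cycle removal threshold}, and then bound the time from which the periodic
term dominates.
For the threshold in terms of~$\CDD$ and~$\CF$ they rely on the reduction
of~\cite{CFN11}.
In terms of~$N$ they refine the pigeonhole argument~\cite[Section~9]{MNS14}, and
already obtain the value $(d+1)N-2$ that Lemma~\ref{lem:blocks} gives for
$\CDD=N-1$.
The saving of $d-1$ in our step from $t>-d$ to $t\ge0$ also appears in their
work.
With additional arguments they reach Wielandt's number $(N-1)^2+1$ for the onset
of the expansion, which we do not recover.
What the present proof adds is the cut into equal blocks, and with it a direct
route to the bounds of~\cite{CFN11} in their finest form.

\subsection{Two corrections to the original statements}\label{subsec:corrections}

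Corollary~\ref{cor:three} departs from the statements printed in~\cite{CFN11} in
two respects: $\Bc$ is rounded up, and~$K_2$ contains $\max\{\oD,0\}$ instead
of~$\oD$.
The second change has no effect unless $\Delta_\nc<\varrho$.
In that case the step $\oD\,b\le\oD\,\CDD_\nc$, used in~\cite{CFN11}, can fail.

Neither change can be avoided.
For a real number $D\ge5$, consider
\[
A=\begin{pmatrix}-1&-D&-\infty\\-\infty&-\infty&-D\\-D&-\infty&0\end{pmatrix}
\qquad\text{and}\qquad v=0\enspace.
\]
For $n\ge1$ we have $x(n)=\big(\max\{-n,-2D\},\,-D,\,0\big)$, so
$n_{A,v}=\lceil2D\rceil$.
The critical subgraph is the self-loop at node~$3$, and
\begin{gather*}
\varrho=0\enspace,\quad \varepsilon=1\enspace,\quad \oD=-1\enspace,\quad
\od=-D\enspace,\\
\CDD=N_\nc=2\enspace,\quad \CDD_\nc=\CF_\cc=d_\cc=1\enspace,\quad
\EP_\cc=0\enspace.
\end{gather*}
The three values of~$T$ in Corollary~\ref{cor:three} are $4$, $4$, and~$9$.
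With~$\oD$ in~$K_2$, all three bounds would equal $2D-1$, which is less than the
transient even after rounding up.
With our definition, $\Bc=2D$.
Hence the rounding is needed whenever~$2D$ is not an integer, and
Theorem~\ref{thm:main} holds with equality for every $D\ge5$.

\end{document}
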